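\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acor}[atheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\t}{\mathbbm{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
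\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}

\title{The homology of the partition algebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J06, 16E40 (primary), 20B30 (secondary)}
\keywords{Homology, partition algebras, symmetric groups, Poincar\'e series}

\begin{document}

\begin{abstract}
We describe the homology of the partition algebra $\P_n(R,\delta)$ in every degree, for every ring $R$ and parameter $\delta$, in terms of chains on the symmetric groups. It agrees with the homology of $\fS_n$ up to degree $2n-2$, which doubles the previously known range and is optimal. For $n\geq2$ it agrees in all degrees if and only if $n(n-1)$ is invertible modulo $\delta$, and otherwise we find the exact degree of the first discrepancy. Over a field we compute the Poincar\'e series. For $\P_4(\F_2,0)$ this series is not a rational function.
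\end{abstract}

\maketitle

\section{Introduction}

The homology of an augmented algebra is $\Tor$ of its trivial module with itself. It has been studied from the viewpoint of homological stability for the Iwahori--Hecke algebras by Hepworth~\cite{Hep}, for the Temperley--Lieb algebras by Boyd--Hepworth~\cite{BH}, and for the Brauer and partition algebras by Boyd--Hepworth--Patzt~\cite{BHP1,BHP2}. Much less is known outside the stable range. The Temperley--Lieb case is now understood, thanks to Sroka~\cite{Sro} for an odd number of strands and Boyd--Boyde--Randal-Williams--Sroka~\cite{BBRS} for an even number. Here we determine the unstable homology of the partition algebras.

Let $R$ be a commutative ring and let $\delta\in R$. The \emph{partition algebra} $\P_n=\P_n(R,\delta)$ has an $R$-basis of diagrams, a diagram being a partition of a set of $n$ left and $n$ right nodes. To multiply two diagrams, one glues the right nodes of the first to the left nodes of the second, and trades each component lying wholly in the middle for a factor of $\delta$. Permutations are examples of diagrams, and killing all the other diagrams gives a retraction of algebras
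\[
R\fS_n\xrightarrow{\ \iota\ }\P_n\xrightarrow{\ \pi\ }R\fS_n .
\]
The trivial module $\t$ of $\P_n$ is pulled back along $\pi$, and we obtain a split injection
\[
\iota_*\colon H_i(\fS_n;\t)\longrightarrow\Tor_i^{\P_n}(\t,\t).
\]
The main theorems of~\cite{BHP2} say that $\iota_*$ is an isomorphism for all $i$ if $\delta$ is invertible, and for $i\leq(n-1)/2$ in general. Boyde~\cite[Theorem~1.1]{Boy} extended the second statement to $i\leq n-1$, and Fisher--Graves~\cite{FG} obtained the same range in cohomology. As far as we know this is the best range in the literature. Our first result gives the optimal form of both statements.

\begin{atheorem}\label{thmA}
Let $n\geq2$.
\begin{enumerate}
\item The map $\iota_*$ is an isomorphism for $i\leq2n-2$, and
\[
\Tor_{2n-1}^{\P_n(R,\delta)}(\t,\t)\cong H_{2n-1}(\fS_n;\t)\oplus R/(2,\delta).
\]
\item It is an isomorphism in all degrees if and only if $n(n-1)$ is invertible in $R/\delta R$.
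\item Otherwise, the first degree in which it is not an isomorphism is
\[
2n-1+2\min_p\,(p-2)\lfloor n/p\rfloor,
\]
where $p$ runs over the prime factors of $n(n-1)$ that are not invertible in $R/\delta R$.
\end{enumerate}
\end{atheorem}

This follows from a description of the homology in all degrees. Write $C_*(\fS_k;-)$ for the normalised bar complex and $\sgn$ for the sign module. In Definition~\ref{def-omega} we write down a differential graded algebra (dga) $\Omega_n=\Omega_n(R,\delta)$. It is the tensor algebra on
\[
\bigoplus_{k=1}^nC_{*-2k+1}(\fS_k;R).
\]
Its differential is built from the transfers to the subgroups $\fS_j\times\fS_{k-j}$, and sends the generator of degree $1$ to $\delta$.

\begin{atheorem}\label{thmB}
For all $R$ and $\delta$, all $n\geq1$ and all $i$, there is an isomorphism
\[
\Tor_i^{\P_n(R,\delta)}(\t,\t)\cong H_i(\fS_n;\t)\oplus
H_{i-2n+1}\bigl(C_*(\fS_n;\sgn)\otimes_R\Omega_n\otimes_RC_*(\fS_n;\sgn)\bigr)
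\]
whose first component is $\pi_*$.
\end{atheorem}

Over a field we can evaluate the right hand side. For $n\geq2$, Theorem~\ref{thmA} leaves only the case of positive characteristic with $\delta=0$.

\begin{atheorem}\label{thmC}
Let $\F$ be a field of characteristic $p>0$, and let $h_n(t)$ and $g_n(t)$ be the Poincar\'e series of $H_*(\fS_n;\t)$ and $H_*(\fS_n;\sgn)$ over $\F$. Then the Poincar\'e series of $\Tor_*^{\P_n(\F,0)}(\t,\t)$ is
\[
h_n(t)+t^{2n-1}g_n(t)^2\,\frac{F_1(0,t)}{1-t^{-1}Z(t)},
\qquad
Z(t)=\sum_{j=1}^n\ \sum_{\ell=n-j+1}^n[s^\ell]\,\frac{F_j(s,t)-F_{j+1}(s,t)}{1+ts^j}.
\]
Here the $F_j$ are the explicit products of Definition~\ref{def-F}, and $[s^\ell]$ extracts the coefficient of $s^\ell$.
\end{atheorem}

The series $h_n$ and $g_n$ are classical (see Theorem~\ref{thm-DL}), and they are rational functions. The partition algebras behave differently.

\begin{acor}\label{corD}
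The Poincar\'e series of $\Tor_*^{\P_4(\F_2,0)}(\t,\t)$ is
\[
h_4+\frac{t^7h_4^2}{\prod_{i\geq2}(1-t^i)-t+t^2+t^4-t^7h_4},
\qquad h_4=\frac{1+t^2}{(1-t)(1-t^3)}.
\]
In particular it is not a rational function.
\end{acor}

\subsection{Outline, and relation to earlier work}
Section~\ref{sec-diagrams} introduces diagrams with varying numbers of nodes, and resolves their standard modules. This is the setting of Sam--Snowden~\cite{SS}, and the resolution is a relative of the complexes of Sroka~\cite{Sro} and Boyde~\cite{Boy}. Boyde resolves one variable of $\Tor$. In Section~\ref{sec-closed} we resolve both, which doubles the range and isolates a complex of closed diagrams. Section~\ref{sec-rook} shows that this complex can be computed using only rook diagrams, and Section~\ref{sec-model} identifies it with $\Omega_n$, proving Theorem~\ref{thmB}. We deduce Theorem~\ref{thmA} in Section~\ref{sec-A}. After a formality result in Section~\ref{sec-formal}, we prove Theorem~\ref{thmC} and Corollary~\ref{corD} in Section~\ref{sec-C}.

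The overall strategy for Theorem~\ref{thmB} is due to Boyd--Boyde--Randal-Williams--Sroka~\cite{BBRS}, who anticipated analogues for other diagram algebras. They identify the higher homology of an even Temperley--Lieb algebra with a shift of the homology of a dga of planar loops. They then use a resolution by cell modules to model that dga by a cobar construction, deformed by the parameter. In our case the standard modules carry symmetric group actions, so each generator of their model is replaced by a whole complex $C_*(\fS_k;R)$. We obtain the model by a different method, using rook diagrams and an explicit twisted tensor product.

Several other ideas are borrowed. The complex of closed diagrams is an instance of Drinfeld's dg quotient~\cite{Dri}. The form of $\Omega_n$ was suggested in part by the free infinite loop spaces in Steinebrunner's work on cospans of finite sets~\cite{Ste}. The algebra that appears in Section~\ref{sec-C} is the cohomology of the symmetric groups under the transfer product, studied in~\cite{ST,GSS}. We resolve its truncations by the methods of Tate~\cite{Tate} and Golod~\cite{Gol}, in analogy with results on shifted complexes such as~\cite{GT}.

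\section{Partition and rook diagrams}\label{sec-diagrams}

In this section we set up the algebras and modules used in the rest of the paper. Fix $n\geq1$ and write $\bk=\{1,\dots,k\}$. Unadorned tensor products are over $R$, chain complexes are bounded below, and $\Sigma$ raises degrees by one. For a finite set $J$, we write $\det J$ for the top exterior power of the free module on $J$, and $\partial_j\colon\det J\to\det(J-j)$ for contraction with $j\in J$.

\begin{defn}
For finite sets $S$ and $T$, an \emph{$(S,T)$-diagram} is a partition of $S\sqcup T$. We call $S$ its left nodes and $T$ its right nodes. It is a \emph{rook diagram} if each block has at most one node on each side. Let $\cP(S,T)$ be the free $R$-module on all $(S,T)$-diagrams, and $\cR(S,T)$ the span of the rook diagrams.

Let $\cA$ denote either $\cP$ or $\cR$. The multiplication rule of the introduction gives products $\cA(S,T)\otimes\cA(T,U)\to\cA(S,U)$, and hence algebras
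\[
A=\bigoplus_{S,T\subseteq\bn}\cA(S,T),\qquad
A^+=\bigoplus_{\emptyset\neq S,T\subseteq\bn}\cA(S,T).
\]
\end{defn}

The identity diagrams $1_S$ decompose any $A$-module as $N=\bigoplus_SN(S)$, and the summands with $S\neq\emptyset$ form an $A^+$-module $N^+$. Reflecting diagrams turns a left module $N$ into a right module $N^\op$.

The number of blocks meeting both sides cannot increase under multiplication, and it equals $n$ only for the permutations of $\bn$. So killing all other diagrams defines algebra maps $\pi$ from $A$ and $A^+$ to $R\fS_n$. We use these to regard $R\fS_n$-modules as modules over $A$ and $A^+$.

\begin{lem}\label{lem-morita}
For $\cA=\cP$ we have $\Tor_*^{\P_n}(\t,\t)\cong\Tor_*^{A^+}(\t,\t)$, compatibly with $\pi_*$.
\end{lem}

\begin{proof}
Given $\emptyset\neq S\subseteq\bn$, choose a surjection $\bn\to S$, and take the $(S,\bn)$-diagram that joins each element of $S$ to its fibre. The product of this diagram with its reflection is $1_S$. Thus $A^+1_\bn A^+=A^+$, and $N\mapsto N(\bn)$ is a Morita equivalence between $A^+$ and $1_\bn A^+1_\bn=\P_n$. It preserves modules pulled back along $\pi$.
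\end{proof}

\begin{defn}
Let $J$ be a set with $|J|\leq n$. We define three left $A$-modules.
\begin{itemize}
\item $A_J=\bigoplus_{S\subseteq\bn}\cA(S,J)$.
\item $\Pi_J$ is the quotient of $A_J$ by the diagrams in which two right nodes share a block.
\item $\Delta_J$ is the quotient of $\Pi_J$ by the diagrams in which some right node is a singleton.
\end{itemize}
A module is \emph{positive} if it is a summand of a direct sum of modules $A_J$ with $J\neq\emptyset$.
\end{defn}

Note that $\Pi_\emptyset=\Delta_\emptyset=A_\emptyset$ and $\Delta_\bn=R\fS_n$. The module $\Pi_J$ is positive when $J\neq\emptyset$. For rook diagrams this holds because $\Pi_J=A_J$. For partitions, let $V_{ij}$ be obtained from $1_J$ by merging the blocks of $i$ and $j$. These are commuting idempotents, so
\[
\Pi_J=A_J\Big/\sum_{i\neq j}A_JV_{ij}\cong A_J\prod_{i\neq j}(1-V_{ij})
\]
is a summand of $A_J$.

For a diagram $\alpha$, let $\alpha^{+i}$ be obtained by adding a new right node $i$ as a singleton. Let $\alpha^{-j}$ be obtained by deleting the right node $j$, and multiplying by $\delta$ if $j$ was a singleton. Both operations are right multiplications by rook diagrams, and so are maps of left modules. Operations at distinct nodes commute, and
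\begin{equation}\label{eq-delta}
(\alpha^{+i})^{-i}=\delta\alpha.
\end{equation}

\begin{defn}[The complex $K(I)$]
For $|I|\leq n$, let $K(I)=\bigoplus_{J\subseteq I}\Pi_J\otimes\det J$. The $J$-summand lies in degree $|I-J|$, and the differential is
\[
d_+(\alpha\otimes o)=\sum_{i\in I-J}\alpha^{+i}\otimes(i\wedge o).
\]
The symmetric group $\fS_I$ acts on $K(I)$ by relabelling.
\end{defn}

\begin{lem}\label{lem-koszul}
The complex $K(I)(S)$ is, equivariantly, the direct sum of an acyclic complex and the span of the diagrams in degree $0$ with no right singleton. Hence $K(I)\to\Delta_I\otimes\det I$ is a resolution.
\end{lem}

\begin{proof}
Split $K(I)(S)$ according to the diagram that remains when all right singletons are erased. If this diagram has right nodes $J_0$, then its summand has one basis element for each $J$ with $J_0\subseteq J\subseteq I$. Up to a shift, the summand is the augmented cochain complex of the simplex with vertex set $I-J_0$. It is therefore acyclic unless $J_0=I$.
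\end{proof}

\section{The complex of closed diagrams}\label{sec-closed}

For a right $A$-module $M$ and a left $A$-module $N$, let $B(M,N)$ be the bar complex
\[
B_q(M,N)=\bigoplus_{\emptyset\neq S_0,\dots,S_q\subseteq\bn}
M(S_0)\otimes\cA(S_0,S_1)\otimes\dots\otimes\cA(S_{q-1},S_q)\otimes N(S_q).
\]
We extend it to complexes by totalising. When $M$ and $N$ are $R$-free it computes $\Tor^{A^+}_*(M^+,N^+)$. If $M$ or $N$ is positive, then the augmentation $B(M,N)\to M^+\otimes_{A^+}N^+$ is a quasi-isomorphism, by the usual extra degeneracy.

\begin{defn}
Let $\Gamma(N)$ be the mapping cone of the action map $B(A_\emptyset^\op,N)\to N(\emptyset)$. The \emph{complex of closed diagrams} is $\Gamma_\cA=\Gamma(A_\emptyset)$.
\end{defn}

\begin{lem}\label{lem-gamma}
The functor $\Gamma$ preserves short exact sequences and quasi-isomorphisms of complexes. Moreover:
\begin{enumerate}
\item If $N$ is a complex of positive modules, then $\Gamma(N)$ is acyclic.
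\item If $N^+$ is acyclic, then $N(\emptyset)\to\Gamma(N)$ is a quasi-isomorphism.
\item There are $\fS_I$-equivariant quasi-isomorphisms
\[
\Gamma(\Delta_I\otimes\det I)\longleftarrow\Gamma(K(I))\longrightarrow\Sigma^{|I|}\Gamma_\cA,
\]
where the action on the last term is trivial. They are compatible with $\cR\subseteq\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence and (2) hold because the modules $\cA(S,T)$ are $R$-free. For $J\neq\emptyset$, the complex $\Gamma(A_J)$ is the cone of the augmentation $B(A_\emptyset^\op,A_J)\to\cA(\emptyset,J)$, and so is acyclic. This gives (1). In (3), the left map comes from Lemma~\ref{lem-koszul}. The right map comes from projecting $K(I)$ to its top term $\Sigma^{|I|}A_\emptyset$, and the kernel of that projection is a complex of positive modules.
\end{proof}

\begin{prop}\label{prop-split}
Theorem~\ref{thmB} holds with $\Gamma_\cP$ in place of $\Omega_n$.
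\end{prop}

\begin{proof}
Take $\cA=\cP$ and let $K=(K(\bn)\otimes\sgn)^\op$. This is a resolution of $R\fS_n$ by $(R\fS_n,A)$-bimodules. Let $K'$ be its subcomplex in degrees less than $n$, so that $K/K'=\Sigma^n\sgn\otimes A_\emptyset^\op$. Consider the maps of complexes of $\fS_n$-bimodules
\[
B(K',R\fS_n)\longrightarrow B(K,R\fS_n)\xrightarrow{\ \simeq\ }B(R\fS_n,R\fS_n)\longrightarrow R\fS_n,
\]
the last being the augmentation. The terms of $K'$ are sums of positive modules $\Pi_J^\op$. Now $(\Pi_J^\op)^+\otimes_{A^+}R\fS_n$ vanishes for $J\neq\bn$, since $\pi(1_J)=0$, and it equals $R\fS_n$ for $J=\bn$, since $\pi(V_{ij})=0$. So the displayed composite is a quasi-isomorphism. It follows that
\[
B(K,R\fS_n)\longrightarrow R\fS_n\oplus B(K/K',R\fS_n)
\]
is a quasi-isomorphism too.

The module $R\fS_n=\Delta_\bn$ vanishes at $\emptyset$, so Lemma~\ref{lem-gamma}(3) gives
\[
B(A_\emptyset^\op,R\fS_n)=\Sigma^{-1}\Gamma(\Delta_\bn)\simeq\Sigma^{n-1}\Gamma_\cP\otimes\sgn.
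\]
Altogether we have a zigzag of quasi-isomorphisms of complexes of bimodules
\[
B(R\fS_n,R\fS_n)\simeq R\fS_n\oplus\Sigma^{2n-1}(\sgn\otimes\Gamma_\cP\otimes\sgn),
\]
whose first component is the augmentation.

Let $G$ and $G'$ be the normalised bar resolutions of $\t$ by free right and left $R\fS_n$-modules. The functor $G\otimes_{R\fS_n}-\otimes_{R\fS_n}G'$ preserves quasi-isomorphisms. It takes the left side to $B(G,G')$, which computes $\Tor_*^{\P_n}(\t,\t)$ by Lemma~\ref{lem-morita}, and it takes the right side to the required sum. The augmentation $B(G,G')\to G\otimes_{R\fS_n}G'$ induces $\pi_*$.
\end{proof}

\section{Replacing partitions by rook diagrams}\label{sec-rook}

The aim of this section is the following comparison.

\begin{prop}\label{prop-rook}
The inclusion $\Gamma_\cR\to\Gamma_\cP$ is a quasi-isomorphism.
\end{prop}

For a complex $D$, let $\nu(D)$ be the least degree in which $D$ has non-zero homology, with $\nu(D)=\infty$ if there is none.

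\begin{lem}\label{lem-nak}
If $D$ is a complex of finitely generated free $R$-modules, then $\nu(D)$ is the infimum of $\nu(D\otimes R/\mathfrak m)$ over the maximal ideals $\mathfrak m$.
\end{lem}

\begin{proof}
Suppose $\nu(D)\geq m$. Then $D$ is the sum of a contractible complex and a complex of finitely generated projectives in degrees $\geq m$. So $\nu(D\otimes R/\mathfrak m)\geq m$, the module $H_m(D)$ is finitely generated, and $H_m(D\otimes R/\mathfrak m)=H_m(D)\otimes R/\mathfrak m$. Now apply Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem-lambda}
Suppose $\delta=0$, and put $\Lambda_k=(\Delta_\bk\otimes\det\bk)_{\fS_k}$ for $0\leq k\leq n$. The formula
\[
\alpha\otimes o\longmapsto\sum_{j\in\bk}\alpha^{-j}\otimes\partial_jo,
\]
followed by relabelling, makes $\Lambda_*$ a complex of $A$-modules. It resolves a module $L$ with $L(\emptyset)=R$ and $L^+=0$.
\end{lem}

\begin{proof}
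We check that the formula descends from $A_\bk$ to $\Delta_\bk$. If the right node $i$ is a singleton, then the term $j=i$ has a factor $\delta=0$, and every other term still has a right singleton. If the right nodes $i$ and $i'$ share a block, then the terms with $j\neq i,i'$ vanish. Writing $o=i\wedge i'\wedge o'$, the remaining terms are
\[
\alpha^{-i}\otimes(i'\wedge o')-\alpha^{-i'}\otimes(i\wedge o'),
\]
and these cancel after relabelling.

Up to sign, a basis element of $\Lambda_k(S)$ is a partition of $S$ (the discrete one, if $\cA=\cR$) together with a choice of $k$ of its blocks. The differential forgets one chosen block at a time. There are at most $n$ blocks, so $\Lambda_*(S)$ is a sum, over the partitions, of shifted augmented chain complexes of the full simplices on their sets of blocks. It is acyclic if $S\neq\emptyset$, and is $R$ in degree $0$ if $S=\emptyset$.
\end{proof}

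\begin{proof}[Proof of Proposition~\ref{prop-rook}]
The cone $D$ of the inclusion is degreewise finitely generated and free, and its formation commutes with base change. By Lemma~\ref{lem-nak} we may assume that $R$ is a field. If $\delta\neq0$, then $A_\emptyset$ is positive by~\eqref{eq-delta}, so both complexes are acyclic.

Suppose $\delta=0$, and suppose for a contradiction that $m=\nu(D)$ is finite. Each module or complex $N$ defined above has a rook version that maps to its partition version. Write $D(N)$ for the cone of the induced map on $\Gamma$. Then $D(\Lambda_0)=D$, while $D(\Lambda_*)\simeq D(L)$ is acyclic because $\Gamma(L)=R$ in both versions.

By Lemma~\ref{lem-gamma}(3) we have $D(\Delta_\bk\otimes\det\bk)\simeq\Sigma^kD$. The group $\fS_k$ permutes the basis of $\Delta_\bk$ freely, so $D(\Delta_\bk\otimes\det\bk)$ is a complex of free $R\fS_k$-modules. Its coinvariants $D(\Lambda_k)$ therefore have no homology below degree $m+k$. As $\Lambda_k$ sits in degree $k$, it follows that $\nu(D(\Lambda_*/\Lambda_0))\geq m+2$. But then
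\[
H_m(D)\cong H_{m+1}(D(\Lambda_*/\Lambda_0))=0,
\]
a contradiction.
\end{proof}

\section{A small model}\label{sec-model}

In this section we define $\Omega_n$ and show that it is quasi-isomorphic to $\Gamma_\cR$.

\subsection{The dga $\Omega_n$}
For a finite set $I$, consider the simplicial set whose $q$-simplices are the tuples $(l_0,\dots,l_q)$ of linear orders on $I$. Its normalised chain complex $W(I)$ is a free resolution of $\t$ over $R\fS_I$, and $W(I)=R$ if $|I|\leq1$. For $I=I'\sqcup I''$, restriction of orders and the Alexander--Whitney formula give coassociative chain maps
\begin{align*}
\psi_{I',I''}\colon W(I)&\longrightarrow W(I')\otimes W(I''),\\
(l_0,\dots,l_q)&\longmapsto\sum_{r=0}^q(l_0,\dots,l_r)|_{I'}\otimes(l_r,\dots,l_q)|_{I''}.
\end{align*}
Both $\psi_{I-i,\{i\}}$ and $\psi_{\{i\},I-i}$ equal the restriction map $\rho_i\colon W(I)\to W(I-i)$.

Put $C(k)=\Sigma^{2k}W(I)_{\fS_I}=\Sigma^{2k}C_*(\fS_k;R)$, where $I$ is any set of size $k$. Then $C=\bigoplus_{k\geq0}C(k)$ is a dg coalgebra, with coproduct $\psi=\sum_{I=I'\sqcup I''}\psi_{I',I''}$. We write $\psi(c)=\sum c'\otimes c''$. We call $k$ the \emph{weight}, and write $C_{\leq n}$ for the subcoalgebra of weights at most $n$. Let $\theta\colon C\to R$ be the projection to $C(1)=R$, a map of degree $-2$.

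\begin{defn}\label{def-omega}
Let $\Omega_n$ be the tensor algebra on $\Sigma^{-1}(C(1)\oplus\dots\oplus C(n))$. Write $[c]$ for the generator corresponding to $c$, and set $[c]=0$ for $c\in C(0)$. The differential is the derivation with
\[
d[c]=\delta\theta(c)-[dc]-\sum(-1)^{|c'|}[c'][c''].
\]
\end{defn}

To see that $d^2=0$, give the maps $C_{\leq n}\to\Omega_n$ the convolution product and the derivation
\[
(f*g)(c)=\sum(-1)^{|g||c'|}f(c')g(c''),\qquad\partial f=df-(-1)^{|f|}fd.
\]
With $\tau(c)=[c]$, the definition reads
\begin{equation}\label{eq-MC}
\partial\tau+\tau*\tau=\delta\theta.
\end{equation}
Since $\partial\theta=0$, we get $d^2\tau=\partial^2\tau=\delta(\tau*\theta-\theta*\tau)$. This vanishes, because both products send $c$ to $\sum_i[\rho_ic]$. When $\delta=0$, the dga $\Omega_n$ is the cobar construction $\Omega C_{\leq n}$.

\subsection{A twisted tensor product}
For the rest of the section $\cA=\cR$. Let $M$ be the graded left $A$-module spanned by the tensors
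\[
\alpha\otimes o\otimes w\in A_J\otimes\det J\otimes W(I),\qquad J\subseteq I,\quad|I|\leq n,
\]
modulo relabelling by bijections of $I$. Such a tensor has degree $|J|+2|I-J|+|w|$. Define
\begin{align*}
d_W(\alpha\otimes o\otimes w)&=(-1)^{|J|}\alpha\otimes o\otimes dw,\\
d_+(\alpha\otimes o\otimes w)&=\textstyle\sum_{i\in I-J}\alpha^{+i}\otimes(i\wedge o)\otimes w,\\
d_-(\alpha\otimes o\otimes w)&=\textstyle\sum_{j\in J}\alpha^{-j}\otimes\partial_jo\otimes\rho_jw,\\
\psi_M(\alpha\otimes o\otimes w)&=\textstyle\sum_{T\subseteq I-J}\alpha\otimes o\otimes\psi_{I-T,T}(w)\ \in M\otimes C_{\leq n},
\end{align*}
and put $d_M=d_W+d_--d_+$.

The maps $\psi_{I',I''}$ are coassociative chain maps that commute with restriction. So $\psi_M$ is a coaction, and $\psi_Md_M=(d_M\otimes1+1\otimes d)\psi_M$. Each of $d_W$, $d_+$ and $d_-$ squares to zero, and $d_W$ anticommutes with $d_\pm$. In $d_+d_-+d_-d_+$ the terms with $i\neq j$ cancel. Terms with $i=j$ occur only in $d_-d_+$, because $d_-$ removes $j$ from $I$. By~\eqref{eq-delta} we conclude that
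\begin{equation}\label{eq-curv}
d_M^2=-\delta(1\otimes\theta)\psi_M.
\end{equation}

Let $N=M\otimes\Omega_n$ and $d_0=d_M\otimes1+1\otimes d$. For $f\colon C_{\leq n}\to\Omega_n$, define the operator
\[
d_f=(1\otimes\mu)(1\otimes f\otimes1)(\psi_M\otimes1)
\]
on $N$, where $\mu$ is the product of $\Omega_n$ and the Koszul sign rule is in force. Associativity and coassociativity give $d_fd_g=d_{f*g}$. Since $\psi_M$ and $\mu$ commute with the differentials, $d_0d_\tau+d_\tau d_0=d_{\partial\tau}$. By~\eqref{eq-MC} and~\eqref{eq-curv},
\[
(d_0+d_\tau)^2=-\delta d_\theta+d_{\partial\tau+\tau*\tau}=0.
\]
Thus $N$, with differential $d_0+d_\tau$, is a complex of left $A$-modules.

\begin{lem}\label{lem-N1}
The complex $N^+$ is acyclic, and $N(\emptyset)\simeq\Omega_n$.
\end{lem}

\begin{proof}
Let $M'(S)\subseteq M(S)$ be spanned by the tensors in which $J=I$ and $\alpha$ has no right singleton. Such an $\alpha$ is an injection $I\to S$, so
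\[
M'(S)=\bigoplus_{I\subseteq S}\Sigma^{|I|}\det I\otimes W(I).
\]
The operators $d_W$ and $d_-$ preserve this span, while $d_+$ and $d_\tau$ vanish on it. Hence the ordinary tensor product of complexes $M'(S)\otimes\Omega_n$ is a subcomplex of $N(S)$.

Filter both by $|I|$. The operators $d_-$ and $d_\tau$ strictly lower $|I|$. So, up to signs, the $k$th filtration quotient of $N(S)$ is
\[
\Sigma^k\bigl(K(\bk)(S)\otimes W(\bk)\bigr)_{\fS_k}\otimes\Omega_n.
\]
By Lemma~\ref{lem-koszul} and the freeness of $W(\bk)$, the inclusion of our subcomplex is a quasi-isomorphism on filtration quotients. Therefore $N(S)\simeq M'(S)\otimes\Omega_n$.

Finally, the augmentations $W(I)\to R$ give a quasi-isomorphism from $M'(S)$ to the shifted augmented chain complex of the simplex with vertex set $S$. This is acyclic for $S\neq\emptyset$, and is $R$ for $S=\emptyset$.
\end{proof}

\begin{lem}\label{lem-N2}
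The inclusion of the degree $0$ term $A_\emptyset\subseteq N$ induces a quasi-isomorphism $\Gamma_\cR\to\Gamma(N)$.
\end{lem}

\begin{proof}
The tensors with $J=\emptyset$ span $A_\emptyset\otimes C_{\leq n}\otimes\Omega_n$. As a graded module this is $A_\emptyset\oplus U\oplus U'$, where
\[
U=A_\emptyset\otimes\bigl(C(1)\oplus\dots\oplus C(n)\bigr)\otimes\Omega_n,\qquad
U'=A_\emptyset\otimes C(0)\otimes(\Omega_n)_{>0}.
\]
The tensors with $J\neq\emptyset$ span a complement $N''$. It is degreewise positive, because $\fS_I$ permutes the basis of $W(I)$ freely.

The component $U\to U'$ of the differential is $\alpha\otimes c\otimes\xi\mapsto\alpha\otimes1\otimes[c]\xi$, which is an isomorphism. So $N=A_\emptyset\oplus U\oplus dU\oplus N''$ as a graded module, and $U\oplus dU$ is a contractible subcomplex. The subcomplex $A_\emptyset\oplus U\oplus dU$ is thus quasi-isomorphic to $A_\emptyset$, and its quotient is a complex of positive modules. Now apply Lemma~\ref{lem-gamma}(1).
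\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Proposition~\ref{prop-rook} and Lemmas~\ref{lem-N2}, \ref{lem-gamma}(2) and~\ref{lem-N1} give quasi-isomorphisms
\[
\Gamma_\cP\simeq\Gamma_\cR\simeq\Gamma(N)\simeq N(\emptyset)\simeq\Omega_n.
\]
They are preserved by tensoring with the $R$-free complex $C_*(\fS_n;\sgn)$, so the theorem follows from Proposition~\ref{prop-split}.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec-A}

We recall the classical calculation of the homology of $QS^m=\Omega^\infty\Sigma^\infty S^m$, together with its decomposition by weight.

\begin{thm}[{\cite[Part~I, \S4]{CLM}}]\label{thm-DL}
Work over a field of characteristic $p>0$, and let $m\geq1$. Give
\[
\bigoplus_{k\geq0}\Sigma^{mk}H_*(\fS_k;\sgn^{\otimes m})
\]
the product induced by the inclusions $\fS_j\times\fS_k\to\fS_{j+k}$, and give its $k$th summand weight $k$. This algebra is free graded-commutative (polynomial if $p=2$) on a set $\cV_m$. There is one element of $\cV_m$, of weight $p^r$ and degree $m+e_1+\dots+e_r$, for each $r\geq0$ and each sequence of the following kind, the empty sequence included.
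\begin{itemize}
\item For $p=2$: positive integers $(e_1,\dots,e_r)$ with $e_{j-1}\leq2e_j$ and $e_1>m+e_2+\dots+e_r$.
\item For $p$ odd: $(\epsilon_1,i_1,\dots,\epsilon_r,i_r)$ with $\epsilon_j\in\{0,1\}$, $i_j\geq1$, $i_{j-1}\leq pi_j-\epsilon_j$ and $2i_1>m+e_2+\dots+e_r$, where $e_j=2i_j(p-1)-\epsilon_j$.
\end{itemize}
\end{thm}

\begin{lem}\label{lem-sign}
Let $n\geq2$ and work over a field. Then $H_*(\fS_n;\sgn)\neq0$ if and only if the characteristic is a prime $p$ dividing $n(n-1)$. In that case its lowest non-zero degree is $(p-2)\lfloor n/p\rfloor$.
\end{lem}

\begin{proof}
This is clear in characteristics $0$ and $2$. For $p$ odd we use Theorem~\ref{thm-DL} with $m=1$. The generator of weight $1$ is exterior, and all other weights are divisible by $p$. So a monomial of weight $n$ can exist only if $n=ap+b$ with $b\in\{0,1\}$.

The lowest generator of weight $p$ has degree $2p-2$, and is polynomial. Now take a generator with $r\geq2$. The inequalities in the theorem show that deleting $(\epsilon_1,i_1)$ gives another generator, of degree $q$ say, and that $2i_1\geq q+1$. So the original generator has degree at least $q+(q+1)(p-1)-1\geq pq$. By induction, every generator of weight $w>1$ has degree at least $(2p-2)w/p$.

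The lowest monomial of weight $ap+b$ therefore has degree exactly $a(2p-2)+b$. Subtracting the shift $n$ leaves $a(p-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $D=C_*(\fS_n;\sgn)\otimes\Omega_n\otimes C_*(\fS_n;\sgn)$. Since $\pi_*\iota_*$ is the identity, Theorem~\ref{thmB} identifies the cokernel of $\iota_*$ in degree $i$ with $H_{i-2n+1}(D)$. The complex $D$ lies in non-negative degrees. We have $H_0(\fS_n;\sgn)=R/2R$ and $H_0(\Omega_n)=R/\delta R$, so $H_0(D)=R/(2,\delta)$. This proves (1).

For (2) and (3) we compute $\nu(D)$ using Lemma~\ref{lem-nak}. If $\delta\notin\mathfrak m$, then the unit of the dga $\Omega_n\otimes R/\mathfrak m$ is a boundary, so $D\otimes R/\mathfrak m$ is acyclic. If $\delta\in\mathfrak m$, then this dga has non-zero $H_0$. By the K\"unneth theorem and Lemma~\ref{lem-sign}, $\nu(D\otimes R/\mathfrak m)$ then equals $2(p-2)\lfloor n/p\rfloor$ if $\mathfrak m$ contains a prime factor $p$ of $n(n-1)$, and is infinite otherwise. Finally, some maximal ideal contains both $\delta$ and $p$ exactly when $p$ is not invertible in $R/\delta R$.
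\end{proof}

\section{Formality}\label{sec-formal}

From now on $R=\F$ is a field of characteristic $p>0$ and $\delta=0$, so that $\Omega_n=\Omega C_{\leq n}$. In this section we replace $C$ by a coalgebra with zero differential.

For $v\in\cV_2$, let $\sH_v$ be the Hopf algebra on one primitive generator $v$ that is polynomial if $p=2$ or $|v|$ is even, and exterior otherwise. Put $\sH=\bigotimes_{v\in\cV_2}\sH_v$.

\begin{prop}\label{prop-formal}
There are weight-preserving quasi-isomorphisms of dg coalgebras $C\to C'\leftarrow\sH$. Consequently $\Omega_n\simeq\Omega\sH_{\leq n}$.
\end{prop}

The proof uses a product on $C$. Apart from the even shifts, $C$ is the normalised complex of the simplicial vector space spanned in degree $q$ by the isomorphism classes of finite sets with $q+1$ linear orders. This is a simplicial bialgebra, with product given by concatenation and coproduct by summing over decompositions. The shuffle map is comultiplicative for the Alexander--Whitney map~\cite[(17.6)]{EM}, so $C$ is a dg bialgebra. Its homology is the algebra of Theorem~\ref{thm-DL} with $m=2$.

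In positive weights, projection to the words of length one induces a map
\[
\sigma\colon H_{*-1}(\Omega C)\longrightarrow H_*(C).
\]

\begin{lem}\label{lem-sigma}
The free generators $\cV_2$ of $H_*(C)$ can be chosen in the image of $\sigma$.
\end{lem}

\begin{proof}
Any homogeneous lift of a basis of the indecomposables is a set of free generators. So it suffices to show that the image of $\sigma$ spans the indecomposables. This is clear in weight $1$, and we consider a weight $k\geq2$.

By a theorem of Quillen (\cite{Qui}, see also~\cite[\S VI.1]{AM}), the mod $p$ cohomology of $\fS_k$ is detected on its elementary abelian $p$-subgroups $V$. Dually, $H_*(\fS_k;\F)$ is spanned by the images of the groups $H_*(V;\F)$. If $V$ is not transitive on $\bk$, then its image is decomposable. If it is transitive, then it acts regularly, and we will show that its image lies in that of $\sigma$.

The weight $k$ part of $\Omega C$ is $\Sigma^{2k-1}\widetilde O_{\fS_k}$, where
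\[
\widetilde O=\bigoplus_{(I_1,\dots,I_r)}\Sigma^{1-r}W(I_1)\otimes\dots\otimes W(I_r).
\]
The sum is over the ordered partitions of $\bk$ into non-empty sets, and the differential is the cobar differential of the maps $\psi_{I',I''}$. This is a complex of free $\F\fS_k$-modules. The augmentations give a quasi-isomorphism from $\widetilde O$ to the complex $O$ spanned by the ordered partitions themselves. Thus $\sigma$ is identified with the map $H_*(\fS_k;O)\to H_*(\fS_k;\F)$ induced by projection to the term $r=1$.

Ordered partitions index the cones of the braid arrangement in $\lambda=\mathbb R^k/\mathbb R$. So $O$ is the reduced cellular cochain complex of the representation sphere $S^\lambda$, and the projection is restriction to $S^0$. By the Thom isomorphism, $H_*(V;O)\to H_*(V;\F)$ is dual to multiplication by the Euler class of $\lambda$ on $H^*(V;\F)$.

When $V$ acts regularly, $\lambda$ is a sum of non-trivial real lines if $p=2$, and of non-trivial complex lines if $p$ is odd. Its Euler class is then a product of non-zero linear forms in the polynomial generators of $H^*(V;\F)$, so it is not a zero divisor. Hence $H_*(V;O)\to H_*(V;\F)$ is surjective, and the claim follows by naturality.
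\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-formal}]
We enlarge $C$ until the generators are represented by primitive cycles. Let $\widehat C$ be the bar construction of the augmented dga $\Omega C$. The unit $C\to\widehat C$ is an injective quasi-isomorphism of dg coalgebras~\cite[\S2.3]{LV}. In positive weights it has a chain retraction, given by projecting to bar length one and cobar length one. A cycle $z\in\Omega C$ of positive weight defines a primitive cycle of bar length one in $\widehat C$, and the retraction shows that this represents $\pm\sigma(z)$. By Lemma~\ref{lem-sigma}, each $v\in\cV_2$ is therefore represented by a primitive cycle of $\widehat C$.

Choose a weight-preserving splitting of complexes $\widehat C=C\oplus U$, with $U$ acyclic. Let
\[
C'=\bigoplus_{r\geq0}C\otimes(U\otimes C)^{\otimes r}
\]
be the dga obtained from $C$ by freely adjoining $U$. The inclusion $C\to C'$ is a quasi-isomorphism. A dga map out of $C'$ is the same as a chain map out of $\widehat C$ that restricts to an algebra map on $C$. Since $C$ is a bialgebra, the coproduct and counit of $\widehat C$ extend uniquely to dga maps $C'\to C'\otimes C'$ and $C'\to\F$. The coalgebra axioms hold on generators, so $C'$ is a dg bialgebra containing $\widehat C$ as a subcoalgebra.

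Send the basis elements $v^a$ of $\sH_v$ to the powers of a primitive cycle representing $v$. This defines a map of dg coalgebras $\sH_v\to C'$. Order $\cV_2$ and multiply these maps in that order. The product of $C'$ is a coalgebra map, so we obtain a map of dg coalgebras $\sH\to C'$. It is a quasi-isomorphism by Theorem~\ref{thm-DL}.

For the last assertion, truncate at weight $n$ and apply $\Omega$. This preserves quasi-isomorphisms, because the word length filtration is finite in each weight.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec-C}

Let $\omega_n(t)$ be the Poincar\'e series of $H_*(\Omega_n)$. By Theorem~\ref{thmB} and the K\"unneth theorem, we must show that
\begin{equation}\label{eq-goal}
\omega_n(t)=\frac{F_1(0,t)}{1-t^{-1}Z(t)}.
\end{equation}

Let $E$ be the algebra dual to $\sH_{\leq n}$. It is finite-dimensional in each degree, and its augmentation ideal lies in degrees $\geq2$. Its bar construction is therefore dual to $\Omega\sH_{\leq n}$. By Proposition~\ref{prop-formal}, $\omega_n$ is the Poincar\'e series of $\Tor^E(\F,\F)$, graded by internal degree minus homological degree. We use this grading throughout the section, so differentials have degree $+1$.

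\subsection{A Tate resolution}
The dual of a polynomial Hopf algebra on a primitive generator is a divided power algebra. This is the tensor product of the algebras $\F[x]/(x^p)$ generated by the $p^j$th divided powers. So the dual of $\sH$ is a tensor product of monogenic algebras, with the following generators for each $v\in\cV_2$ of degree $d$ and weight $w$.
\begin{itemize}
\item If $\sH_v$ is exterior: one generator $x$ of degree $d$ and weight $w$, with $x^2=0$.
\item Otherwise: for each $j\geq0$, one generator $x$ of degree $p^jd$ and weight $p^jw$, with $x^p=0$.
\end{itemize}
Let $\cG$ be the set of those generators that have weight at most $n$.

\begin{defn}\label{def-F}
For $x\in\cG$ of degree $d$ and weight $w$, define series $a_{x,i}(s,t)$ as follows. Those not listed are zero.
\begin{enumerate}
\item[(I)] If $p=2$ or $d$ is odd, then $a_{x,w}=t^{d-1}/(1-t^{d-1})$.
\item[(II)] If $p$ is odd, $d$ is even and $pw>n$, then $a_{x,w}=t^{d-1}/(1-t^ds^w)$.
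\item[(III)] If $p$ is odd, $d$ is even and $pw\leq n$, then
\[
a_{x,w}=\frac{t^{d-1}\sum_{i=0}^{p-2}(t^ds^w)^i}{1-t^{pd-2}},\qquad
a_{x,(p-1)w}=\frac{t^{pd-2}}{1-t^{pd-2}}.
\]
\end{enumerate}
For $j\geq1$, put
\[
F_j(s,t)=\prod_{x\in\cG}\Bigl(1+\sum_{i\geq j}(1+ts^i)\,a_{x,i}(s,t)\Bigr).
\]
\end{defn}

In the three cases let $Q_x$ be $\F[x]/(x^2)$, $\F[x]$ and $\F[x]/(x^p)$ respectively. Then $E$ is the quotient of $Q=\bigotimes_{x\in\cG}Q_x$ by the monomials of weight greater than $n$.

Let $X_x$ be Tate's dga resolution~\cite{Tate} of $\F$ over $Q_x$. With angle brackets denoting divided powers, $|u|=d-1$ and $|y|=pd-2$, it is given by:
\begin{enumerate}
\item[(I)] $X_x=Q_x\otimes\F\langle u\rangle$, with $du^{(r)}=xu^{(r-1)}$.
\item[(II)] $X_x=Q_x\otimes\Lambda[u]$, with $du=x$.
\item[(III)] $X_x=Q_x\otimes\Lambda[u]\otimes\F\langle y\rangle$, with $du=x$ and $dy^{(r)}=x^{p-1}uy^{(r-1)}$.
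\end{enumerate}
We give $u$ and $y$ weight \emph{zero}. The monomials of $X_x$ other than $1$ come in pairs $(a,da)$. We call $a$ a \emph{source}, and we call the increase in weight from $a$ to $da$ the \emph{jump} of the pair. The sources are:
\begin{enumerate}
\item[(I)] $u^{(r)}$ for $r\geq1$, with jump $w$.
\item[(II)] $x^iu$ for $i\geq0$, with jump $w$.
\item[(III)] $x^iuy^{(r)}$ for $0\leq i\leq p-2$ and $r\geq0$, with jump $w$; and $y^{(r)}$ for $r\geq1$, with jump $(p-1)w$.
\end{enumerate}
Thus $a_{x,i}$ counts the sources of jump $i$, with $s$ recording weight and $t$ recording degree. The list also shows the following.
\begin{itemize}
\item[$(\ast)$] Every jump lies between $1$ and $n$. A monomial of $X_x$ of positive weight has weight at least the jump of its pair.
\end{itemize}

Let $X=\bigotimes_{x\in\cG}X_x$, and let $Y$ be its quotient by the dg ideal of weights greater than $n$. Then $Y$ is a dga, and it is free as an $E$-module on its monomials of weight zero. These monomials are counted by $F_1(0,t)$.

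\begin{lem}\label{lem-cycles}
There is a subspace $\cZ\subseteq Y$, spanned by monomial cycles of weight greater than $n/2$, such that $\F\oplus\cZ\to Y$ is a quasi-isomorphism. Its Poincar\'e series is $Z(t)$.
\end{lem}

\begin{proof}
As a complex, $X$ is the direct sum of $\F$ and a collection of \emph{cubes}. A cube is specified by a non-empty finite subset of $\cG$ and a source $a$ for each of its elements, and it is the tensor product of the corresponding complexes $\F a\to\F da$. In each cube choose a source $a_0$ whose jump $j$ is minimal. Call a monomial of the cube \emph{critical} if it contains $a_0$ rather than $da_0$, and its weight $\ell$ satisfies $n-j<\ell\leq n$. Let $\cZ$ be the span of all the critical monomials.

Every term of the differential of the cube raises weight by at least $j$, so critical monomials are cycles in $Y$. The other monomials of the cube that survive in $Y$ are those containing $a_0$ with weight at most $n-j$, and those containing $da_0$ with weight at most $n$. Replacing $a_0$ by $da_0$ is a bijection between these two sets. So the image of the cube in $Y$, modulo its critical monomials, is the cone of an isomorphism. This gives the quasi-isomorphism.

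A critical monomial has $\ell>n-j\geq0$, so one of its factors has positive weight. By $(\ast)$ and the minimality of $j$ we get $\ell\geq j$. Hence $2\ell\geq\ell+j>n$.

Finally, $F_j$ counts $1$ and the monomials in the cubes whose jumps are all at least $j$. So $F_j-F_{j+1}$ counts the monomials in the cubes with minimal jump $j$, and dividing by $1+ts^j$ leaves those that contain $a_0$. Selecting the weights $n-j<\ell\leq n$ and summing over $j$ gives $Z(t)$.
\end{proof}

\subsection{A Golod resolution}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By the weight bound in Lemma~\ref{lem-cycles}, any product of two elements of $\cZ$ vanishes in $Y$. This allows us to use Golod's construction~\cite{Gol}. Let $T$ be the tensor algebra on a copy of $\cZ$ with degrees lowered by one. Give $Y\otimes T$ the differential
\[
d\bigl(b[z_1|\cdots|z_r]\bigr)=(db)[z_1|\cdots|z_r]+(-1)^{|b|}bz_1[z_2|\cdots|z_r],
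\]
where the second term is omitted if $r=0$. It squares to zero because $dz_1=0$ and $z_1z_2=0$.

On the subcomplex $(\F\oplus\cZ)\otimes T$, the differential sends $[z_1|\cdots|z_r]$ to $z_1[z_2|\cdots|z_r]$ and vanishes on $\cZ\otimes T$. So this subcomplex has homology $\F$. The quotient by it is filtered by word length, with filtration quotients that are acyclic by Lemma~\ref{lem-cycles}. Hence $Y\otimes T$ is a free resolution of $\F$ over $E$.

All jumps are positive and $\cZ$ lies in positive weights, so the differential vanishes after applying $\F\otimes_E-$. Thus $\Tor^E(\F,\F)=(\F\otimes_EY)\otimes T$, and taking Poincar\'e series gives~\eqref{eq-goal}.
\end{proof}

\begin{ex}
If $p=n=2$, then the augmentation ideal of $E$ has zero multiplication, with one basis element in each of the degrees $2,4,5,6,\dots$. So $\omega_2=\bigl(1-t-t^3/(1-t)\bigr)^{-1}$, and the homology of $\P_2(\F_2,0)$ has Poincar\'e series
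\[
\frac{1-t}{(1-t)^2-t^3}=1+t+t^2+2t^3+4t^4+7t^5+12t^6+\cdots.
\]
\end{ex}

\begin{proof}[Proof of Corollary~\ref{corD}]
In characteristic $2$ we have $g_4=h_4$. The value of $h_4$ follows from $H^*(\fS_4;\F_2)=\F_2[x_1,x_2,x_3]/(x_1x_3)$, where $|x_i|=i$~\cite[\S VI.1]{AM}.

Every generator is of type (I). So $F_j$ is the product of the factors $(1+t^ds^w)/(1-t^{d-1})$ over the generators of weight $w\geq j$. The set $\cG$ has one element of weight $1$, in degree $2$, and one element of weight $2$ in each degree $d\geq4$. Its other elements have weight $4$. Put $\phi=\prod_{i\geq3}(1-t^i)$. Taking a product and a sum over the generators of weight $4$, put $\chi=\prod(1-t^{d-1})$ and $b=\sum t^d$. Modulo $s^5$ we have $F_5=1$ and
\[
F_3=F_4=\frac{1+bs^4}{\chi},\qquad
F_2=\frac{1+\frac{t^4}{1-t}s^2+t^8h_4s^4}{\phi\chi},\qquad
F_1=\frac{1+t^2s}{1-t}F_2.
\]
The coefficient $t^8h_4$ appears because it counts the monomials of weight $4$ in $E$, none of which involves the generator of weight $1$.

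The contributions of $j=1,2,3,4$ to $Z$ are respectively
\[
\frac{t^9h_4}{(1-t)\phi\chi},\qquad
\frac{t^8h_4-\frac{t^5}{1-t}+t^2}{\phi\chi}-\frac{b+t^2}{\chi},\qquad
0,\qquad
\frac{b-t}{\chi}+t.
\]
Since $F_1(0,t)^{-1}=(1-t)\phi\chi$, equation~\eqref{eq-goal} gives
\[
\omega_4^{-1}=(1-t^2)\phi-t+t^2+t^4-t^7h_4,
\]
and the stated formula follows.

If that series were rational, then so would be $\prod_{i\geq1}(1-t^i)$. By Euler's pentagonal number theorem, this product has infinitely many non-zero coefficients, separated by arbitrarily long runs of zeros. Its coefficients therefore satisfy no linear recurrence, and it is not rational.
\end{proof}

\end{document}
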